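\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sD}{\mathcal{D}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title[A Thom form for perverse sheaves]{A Thom form for perverse sheaves on varieties with large fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arapura and Wang proved that perverse sheaves have non-negative Euler characteristic on a compact K\"ahler manifold with large algebraic fundamental group, provided that it carries an almost faithful complex variation of Hodge structure with discrete monodromy. They deduced the same inequality for projective manifolds with a suitable rigid local system. We give a short proof, which also shows that the inequality is strict for every nonzero perverse sheaf. The Euler characteristic is written as the integral of an explicit Thom form on a flat bundle. The integrand is non-negative because it is the determinant of a quaternionic matrix.
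\end{abstract}

\maketitle

\section{Introduction}

The Singer-Hopf conjecture predicts that $(-1)^n\chi(X)\geq 0$ whenever $X$ is a closed aspherical manifold of real dimension $2n$. On a complex manifold, this number is the Euler characteristic of the perverse sheaf $\C_X[n]$. Building on work of Liu, Maxim and Wang \cite{LMW}, Arapura and Wang \cite{AW} proposed the following extension.

\begin{conj}[Arapura-Wang]
Perverse sheaves on aspherical compact K\"ahler manifolds have non-negative Euler characteristic.
\end{conj}

The purpose of this note is to give a simple proof of their main results on this conjecture, \cite[Theorems 1.7 and 1.9]{AW}. Some terminology is needed to state them. Write $\overline{\Gamma}$ for the image of a finitely generated group $\Gamma$ in its profinite completion. By Malcev's theorem, a representation $\rho:\Gamma\to GL(r,\C)$ descends to $\overline\Gamma$. It is \emph{almost faithful} if it is injective on $\overline\Gamma$, and \emph{cohomologically rigid} if $H^1(\Gamma,\End\rho)=0$. A connected compact complex manifold $X$ has \emph{large algebraic fundamental group} if $\pi_1(Y)$ has infinite image in $\overline{\pi_1(X)}$ for each non-constant holomorphic map $Y\to X$ from a connected compact complex manifold.

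\begin{thm}\label{thm_rigid}
Suppose that a complex projective manifold $X$ has large algebraic fundamental group, and that $\pi_1(X)$ has a complex representation $\rho$ which is semi-simple, almost faithful and cohomologically rigid. Then $\chi(X,\sP)>0$ for all nonzero perverse sheaves $\sP$ on $X$.
\end{thm}

Theorems of Simpson and of Esnault and Groechenig reduce this to a statement about polarized complex variations of Hodge structure (CVHS).

\begin{thm}\label{thm_cvhs}
Suppose that a connected compact complex manifold $X$ has large algebraic fundamental group, and that it carries a CVHS whose monodromy representation $\rho$ is almost faithful and has discrete image. Then $\chi(X,\sP)>0$ for all nonzero perverse sheaves $\sP$ on $X$.
\end{thm}

In \cite{AW}, both theorems are proved with $\geq$ in place of $>$, and $X$ is assumed K\"ahler in the second. That proof passes to a finite cover and pushes $\sP$ forward to a quotient of a period domain. It then resolves the Nash blow-ups of horizontal subvarieties, obtains nef bundles from curvature estimates \cite{P,BKT}, computes on a flag bundle, and applies the Chern class inequalities of Demailly, Peternell and Schneider \cite{DPS}. Deng and Wang \cite{DW} have since proved non-negativity on every projective manifold with a large linear representation. Their argument also relies on the curvature of period domains when it reaches the case of a CVHS. (The theorem on bisectional curvature, \cite[Theorem 1.5]{AW}, is an independent result and is not treated here.)

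Our proof uses none of the steps just listed. It takes place on the flat bundle $W=\End V$, where $V$ is the CVHS. The Higgs field $\theta$ gives a map
\[
u:W\to T^*X,\qquad u(w)=\tr(w\theta).
\]
The pullback $u^*CC(\sP)$ of the characteristic cycle turns out to be an effective cycle. By Kashiwara's index theorem, $\chi(X,\sP)$ is the integral over it of any Thom form of $W$. Flatness provides a Thom form which is locally a single product of $1$-forms. On $u^*CC(\sP)$, this product is a non-negative multiple of
\[
\det\begin{pmatrix}A&B\\-\bar B&\bar A\end{pmatrix}\geq 0.
\]
So the positivity holds pointwise. It should be contrasted with Griffiths positivity, the curvature condition behind \cite{AW}, which does not in general control the sign of the top Chern form \cite{Du}.

Several ingredients come from earlier work. The use of the index theorem follows \cite{FK,LMW,AW}. Lemma \ref{lemma_fibers} and the reduction of Theorem \ref{thm_rigid} to Theorem \ref{thm_cvhs} are adapted from \cite{AW}, and are proved again below. Pulling a characteristic cycle back along a cotangent map is familiar from the direct image formula. That formula is also used in \cite{DW}, where the quotient of the period domain is likewise avoided in the mixed case. The commutativity of the Higgs field, which we use, is also the source of the curvature estimates in \cite{P}. Our Thom form is a weighted Cauchy-Fantappi\`e form in the style of \cite{BA}; see \cite{MQ,BL} for other explicit Thom forms. The sign of the determinant above is a classical fact going back to Study \cite{As}. What we add is the computation in Proposition \ref{prop_positive}, which links these ingredients.

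\section{Examples}

Largeness, almost faithfulness and discreteness serve only to show that the period map has discrete fibers (see Theorem \ref{thm_period}). That property can often be seen directly. For instance, let $Y$ be a compact quotient of a bounded symmetric domain by a torsion free lattice. The adjoint representation defines a CVHS on $Y$ with immersive period map. Hence every nonzero perverse sheaf has positive Euler characteristic on $Y$, and on any compact complex manifold with a finite map to $Y$. For $Y$ itself, strict positivity was proved for ball quotients in \cite{LMW}, and for sheaves with full support in \cite{AT}. The papers \cite{AT,AM} also treat noncompact quotients, which we do not.

Strict positivity does not extend to the setting of \cite{DW}. An elliptic curve has Euler characteristic zero, although its fundamental group has a faithful diagonal representation with discrete image.

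\section{Characteristic cycles}

Let $X$ be a connected compact complex manifold of dimension $n$, and let $\sP$ be a perverse sheaf of $\C$-vector spaces on it. Fix a finite complex analytic Whitney stratification $X=\bigsqcup X_a$, with connected strata, for which $\sP$ is constructible. The characteristic cycle has the form
\[
CC(\sP)=\sum_a n_a\,\overline{T^*_{X_a}X},\qquad n_a\in\Z_{\geq0},
\]
where $T^*_SX$ denotes the conormal bundle of a submanifold $S$; see \cite[Section 4.3 and Corollary 5.2.24]{Di}. If $X_a$ is open in the support of $\sP$, then $n_a$ is the rank of $\sP$ along $X_a$. Thus $CC(\sP)\neq0$ when $\sP\neq 0$. Whitney's condition (a) says that the union of the conormal bundles of the strata is closed, so the support of the cycle satisfies
\begin{equation}\label{eq_whitney}
|CC(\sP)|\subset\bigcup_a T^*_{X_a}X.
\end{equation}
We denote the cohomology class of an analytic cycle $C$ by $[C]$.

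\begin{thm}[Kashiwara {\cite{Kas}, \cite[Theorem 4.3.25]{Di}}]\label{thm_index}
If $s:X\to T^*X$ is the zero section, then $\chi(X,\sP)=\int_X s^*[CC(\sP)]$.
\end{thm}

From intersection theory, we need only the fact that proper intersections have positive multiplicities \cite{BH}, \cite[Sections 8.2 and 19.2]{Fu}. Applied to the graph of a map, it reads as follows.

\begin{prop}\label{prop_pullback}
Let $u:W\to W'$ be a holomorphic map of complex manifolds, and let $\Lambda$ be an effective cycle of pure codimension $n$ in $W'$. The irreducible components $C_i$ of $u^{-1}|\Lambda|$ have codimension at most $n$. If they all have codimension exactly $n$, then $u^*[\Lambda]=\big[\sum m_iC_i\big]$ with integers $m_i>0$.
\end{prop}

\section{CVHS and the Higgs field}

We recall the basic definitions; see \cite[Section 4]{S} and \cite{CMP}. A CVHS on $X$ is a $C^\infty$ bundle $V=\bigoplus V^p$ with a flat connection $D$ and a flat Hermitian form $q$. The decomposition is $q$-orthogonal, $\bigoplus(-1)^pq|_{V^p}$ is a positive definite metric (the Hodge metric), and
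\[
D=\nabla+\theta+\theta^*.
\]
Here $\nabla$ is a connection preserving each $V^p$, the Higgs field $\theta$ is a $(1,0)$-form which lowers $p$ by one, and $\theta^*$ is a $(0,1)$-form which raises $p$ by one. Since $q$ is flat, $\nabla$ is unitary and $\theta^*$ is adjoint to $\theta$ for the Hodge metric. Sorting the equation $D^2=0$ by degree and type shows that $\nabla^{0,1}$ is a holomorphic structure, that $\theta$ is holomorphic for it, and that
\begin{equation}\label{eq_commute}
[\theta(v),\theta(v')]=0\qquad\text{for all }v,v'\in T_xX.
\end{equation}
We always give $V$ and $\End V$ this holomorphic structure.

The period domain $\sD$ is homogeneous under the unitary group $G$ of $q$, with compact stabilizers. The period map $\phi:\tilde X\to\sD$, defined on the universal cover, is holomorphic and equivariant for the monodromy $\rho:\pi_1(X)\to G$. Its differential is given by $\theta$.

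\begin{lemma}\label{lemma_fibers}
Under the hypotheses of Theorem \ref{thm_cvhs}, the fibers of $\phi$ are discrete.
\end{lemma}

\begin{proof}
The discrete group $\Gamma=\rho(\pi_1(X))$ acts properly on $\sD$. So each orbit $\Gamma o$ is closed and discrete, and stabilizers are finite. The analytic set $\phi^{-1}(\Gamma o)$ is invariant under $\pi_1(X)$, and hence is the preimage of a compact analytic set $Z\subset X$. If $\phi^{-1}(o)$ is not discrete, then $Z$ has an irreducible component of positive dimension. Let $Y$ be a resolution of this component. The composite $\tilde Y\to\tilde X\to\sD$ takes values in $\Gamma o$, so it is constant. Its value is fixed by $\rho(\pi_1(Y))$, which is therefore finite. As $\rho$ is almost faithful, $\pi_1(Y)$ has finite image in $\overline{\pi_1(X)}$, contrary to largeness.
\end{proof}

\section{Intersection numbers and the Thom form}

Let $\pi:W\to X$ be the total space of $\End V$, let $N$ be its rank, and let $s_W$ be its zero section. We use the metric $\langle a,b\rangle=\tr(ab^*)$ and the two connections
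\[
Da=\nabla a+[\theta,a]+[\theta^*,a],\qquad D'a=\nabla a-[\theta,a]-[\theta^*,a].
\]
The first is the flat connection induced from $V$. The operator $[\theta+\theta^*,\,\cdot\,]$ is self-adjoint on each real tangent vector, so
\begin{equation}\label{eq_adjoint}
d\langle a,b\rangle=\langle Da,b\rangle+\langle a,D'b\rangle.
\end{equation}

Let $w$ be the tautological section of the pullback of $\End V$ to $W$. Then $Dw$ and $D'w$ are vector valued $1$-forms on $W$, and both restrict to $dw$ on each fiber. Choose a smooth compactly supported function $\psi:\R\to\R_{\geq0}$ with $\psi(0)>0$, such that $\psi(|w|^2)$ has integral $1$ over $\C^N$. Define a compactly supported $2N$-form on $W$ by
\[
U=\frac{\psi(|w|^2)}{N!}\Big(\frac i2\langle Dw,D'w\rangle\Big)^N,
\]
where the form parts are multiplied by the wedge product. Explicitly, take frames $(e_k)$ and $(f_k)$ with $\langle e_k,f_l\rangle=\delta_{kl}$, and write $Dw=\sum\alpha_ke_k$ and $D'w=\sum\beta_kf_k$. Then
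\begin{equation}\label{eq_U}
U=\psi(|w|^2)\bigwedge_{k=1}^N\frac i2\,\alpha_k\wedge\bar\beta_k.
\end{equation}

\begin{lemma}\label{lemma_thom}
For every $N$-dimensional analytic cycle $C$ in $W$, we have $\int_Xs_W^*[C]=\int_CU$.
\end{lemma}

\begin{proof}
Take the local frame $(e_k)$ to be $D$-flat. By \eqref{eq_adjoint}, the dual frame $(f_k)$ is $D'$-flat. Writing $w=\sum a_ke_k=\sum b_kf_k$, we get
\[
U=\psi\Big(\sum a_k\bar b_k\Big)\bigwedge_{k=1}^N\frac i2\,da_k\wedge d\bar b_k.
\]
This form is closed, since $d\sum a_k\bar b_k$ is a combination of the $da_k$ and $d\bar b_k$. Taking $e_k=f_k$ orthonormal in \eqref{eq_U} shows that $U$ has integral $1$ on each fiber. So $U$ represents the Thom class in $H^{2N}_c(W,\C)$, which is Poincar\'e dual to the zero section.
\end{proof}

\begin{lemma}\label{lemma_study}
For complex $d\times d$ matrices $A$ and $B$, the determinant of $M=\left(\begin{smallmatrix}A&B\\-\bar B&\bar A\end{smallmatrix}\right)$ is real and non-negative.
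\end{lemma}

\begin{proof}
The antilinear map $J(x,y)=(\bar y,-\bar x)$ commutes with $M$, and $J^2=-1$. It interchanges the generalized eigenspaces for $\lambda$ and $\bar\lambda$, so the non-real eigenvalues occur in conjugate pairs. When $\lambda$ is real, $J$ makes the generalized eigenspace a vector space over the quaternions, so $\lambda$ has even multiplicity.
\end{proof}

Recall that $u:W\to T^*X$ is the holomorphic bundle map $u(w)=\tr(w\theta)$. Let $S\subset X$ be a connected locally closed complex submanifold of dimension $d$, such that $\theta:T_xS\to W_x$ is injective for all $x\in S$. Then
\[
L_S=u^{-1}(T^*_SX)
\]
is a holomorphic subbundle of $W|_S$ of rank $N-d$. In particular, it is a connected complex manifold of dimension $N$.

\begin{prop}\label{prop_positive}
The top degree form $U|_{L_S}$ is non-negative, and is not identically zero.
\end{prop}

\begin{proof}
Fix $x\in S$. Choose holomorphic coordinates on $S$ in which $\theta|_S=\sum_{k\leq d}\theta_k\,dz_k$ with the $\theta_k$ orthonormal at $x$. The equations of $L_S$ are
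\[
\langle w,\theta_k^*\rangle=\tr(w\theta_k)=0,\qquad k\leq d.
\]
So the vectors $e_k=\theta_k^*(x)$, $k\leq d$, together with an orthonormal basis $e_{d+1},\dots,e_N$ of the fiber $L_{S,x}$, form an orthonormal basis of $W_x$. We evaluate \eqref{eq_U}, with $f_k=e_k$, on the tangent space of $L_S$ at a point $w\in L_{S,x}$.

For $k\leq d$, the $e_k$-components of the three terms of $Dw$ are
\begin{align*}
\tr\big((\nabla w)\theta_k\big)&=-\tr(w\nabla\theta_k)=:\sum_jA_{kj}\,dz_j,\\
\tr\big([\theta,w]\theta_k\big)&=\tr\big(w[\theta_k,\theta]\big)=0,\\
\tr\big([\theta^*,w]\theta_k\big)&=\sum_j\tr\big([\theta_j^*,w]\theta_k\big)\,d\bar z_j=:\sum_jB_{kj}\,d\bar z_j.
\end{align*}
The first line comes from differentiating the equations of $L_S$; it has type $(1,0)$ because $\theta_k$ is holomorphic. The second line uses \eqref{eq_commute}. Thus the first $d$ of the $\alpha_k$ and of the $\beta_k$ form the column vectors $\alpha=A\,dz+B\,d\bar z$ and $\beta=A\,dz-B\,d\bar z$. In other words,
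\[
\begin{pmatrix}\alpha\\ \bar\beta\end{pmatrix}
=M\begin{pmatrix}dz\\ d\bar z\end{pmatrix},
\qquad M=\begin{pmatrix}A&B\\-\bar B&\bar A\end{pmatrix}.
\]
The product of the first $d$ factors of \eqref{eq_U} is therefore $\det M\cdot\bigwedge\frac i2dz_k\wedge d\bar z_k$. This has top degree along $S$, so the remaining factors matter only through their restrictions to the fiber. There $\alpha_k=\beta_k=dw_k$, where $w=\sum_{k>d}w_ke_k$. Hence
\[
U|_{L_S}=\psi(|w|^2)\,\det M\;\bigwedge_{k\leq d}\frac i2\,dz_k\wedge d\bar z_k\;\wedge\;\bigwedge_{k>d}\frac i2\,dw_k\wedge d\bar w_k,
\]
which is non-negative by Lemma \ref{lemma_study}.

Finally, let $Q\in W_x$ act as multiplication by $p$ on $V^p_x$, and take $w=tQ$ with $t>0$. Both $\theta_k$ and $\nabla\theta_k$ lower the degree $p$, so their products with $Q$ have trace zero. Thus $w\in L_S$ and $A=0$. Since $[\theta_j^*,Q]=-\theta_j^*$, we have $B=-tI$. Therefore $\psi(|w|^2)\det M=\psi(t^2|Q|^2)\,t^{2d}$, which is positive for small $t$.
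\end{proof}

\section{Proofs of the theorems}

\begin{thm}\label{thm_period}
Suppose that a connected compact complex manifold $X$ carries a CVHS whose period map $\phi:\tilde X\to\sD$ has discrete fibers. Then $\chi(X,\sP)>0$ for all nonzero perverse sheaves $\sP$ on $X$.
\end{thm}

\begin{proof}
The set $u^{-1}|CC(\sP)|$ is nonempty, because $|CC(\sP)|$ meets the zero section. Let $C$ be one of its irreducible components. By Proposition \ref{prop_pullback}, $\dim C\geq N$. We claim that $\dim C=N$ and $\int_CU>0$.

Let $O$ be any nonempty open subset of the smooth locus $C_{sm}$. We shrink it three times.
\begin{enumerate}
\item Choose a stratum $X_a$ of largest dimension meeting $\pi(O)$. Its preimage in $O$ is open, so we may assume that $\pi(O)\subset X_a$.
\item By the constant rank theorem, we may assume that $\pi$ maps $O$ onto a connected submanifold $S\subset X_a$.
\item Since $\phi$ has discrete fibers, the constant rank theorem shows that its differential $\theta$ is injective on $T_xS$ for $x$ in a dense open subset of $S$. We may therefore assume that this holds on all of $S$.
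\end{enumerate}
By \eqref{eq_whitney}, we have $u(O)\subset (T^*_{X_a}X)|_S\subset T^*_SX$, that is, $O\subset L_S$. As $\dim L_S=N$, it follows that $\dim C=N$ and that $O$ is open in $L_S$.

Proposition \ref{prop_positive} now shows that $U$ is non-negative on a dense subset of $C_{sm}$, and hence on all of $C_{sm}$. Moreover, the closed analytic set $C$ contains an open subset of the connected manifold $L_S$, so it contains $L_S$. The set $L_S\cap C_{sm}$ is dense in $L_S$ and open in $C_{sm}$, so the second assertion of Proposition \ref{prop_positive} gives $\int_CU>0$. This proves the claim.

By Proposition \ref{prop_pullback}, $u^*[CC(\sP)]=\big[\sum m_iC_i\big]$ with all $m_i>0$. Since $s=u\circ s_W$, Theorem \ref{thm_index} and Lemma \ref{lemma_thom} give
\[
\chi(X,\sP)=\int_Xs_W^*u^*[CC(\sP)]=\sum_im_i\int_{C_i}U>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cvhs}]
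Combine Lemma \ref{lemma_fibers} with Theorem \ref{thm_period}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_rigid}]
We use the same two results on projective manifolds as \cite{AW}.
\begin{enumerate}
\item[(a)] An irreducible cohomologically rigid representation of $\pi_1(X)$ whose determinant has finite order comes from a finitely generated projective module over the ring of integers $\OO_K$ of a number field $K\subset\C$ \cite[Theorem 1.1]{EG}.
\item[(b)] A semi-simple representation of $\pi_1(X)$ which is rigid, in particular one which is cohomologically rigid, underlies a CVHS \cite[Lemma 4.5]{S}.
\end{enumerate}
The scalars are a direct summand of $\End\rho$. Hence $H^1(\pi_1(X),\C)=0$, and every character of $\pi_1(X)$ has finite order. For each irreducible summand $\rho'$ of $\rho$, the representation $\End\rho'$ is also a summand of $\End\rho$, so (a) applies to $\rho'$. Taking $K$ large enough, we get $\rho\cong H\otimes_{\OO_K}\C$ for a finitely generated projective $\OO_K$-module $H$ with an action of $\pi_1(X)$. Consider
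\[
\tilde\rho=H\otimes_\Z\C=\bigoplus_{\sigma:K\to\C}H\otimes_{\OO_K,\sigma}\C.
\]
It has the same kernel as $\rho$, so it is almost faithful. Its image preserves the lattice $H$, so it is discrete. Semi-simplicity and cohomological rigidity are unaffected by extension of scalars in characteristic zero. They pass from $\rho$ to $H\otimes_{\OO_K}K$, and from there to each summand of $\tilde\rho$. By (b), each summand underlies a CVHS, and therefore so does $\tilde\rho$. Now apply Theorem \ref{thm_cvhs} to $\tilde\rho$.
\end{proof}

\begin{thebibliography}{LMW}

\bibitem[AM]{AM} M. Akdenizli and S. Memariansorkhabi, \emph{Euler characteristics of perverse sheaves on complex ball quotients}, arXiv:2611.31124.

\bibitem[AT]{AT} M. Akdenizli and Q.-A. Tran, \emph{Perverse Euler characteristics of Hermitian locally symmetric spaces}, arXiv:2609.10946.

\bibitem[AW]{AW} D. Arapura and B. Wang, \emph{Perverse sheaves on varieties with large fundamental groups}, arXiv:2109.07887.

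\bibitem[As]{As} H. Aslaksen, \emph{Quaternionic determinants}, Math. Intelligencer \textbf{18} (1996), no. 3, 57--65.

\bibitem[BA]{BA} B. Berndtsson and M. Andersson, \emph{Henkin-Ramirez formulas with weight factors}, Ann. Inst. Fourier \textbf{32} (1982), no. 3, 91--110.

\bibitem[BL]{BL} J.-M. Bismut and J. Lott, \emph{Torus bundles and the group cohomology of $GL(N,\Z)$}, J. Differential Geom. \textbf{47} (1997), 196--236.

\bibitem[BH]{BH} A. Borel and A. Haefliger, \emph{La classe d'homologie fondamentale d'un espace analytique}, Bull. Soc. Math. France \textbf{89} (1961), 461--513.

\bibitem[BKT]{BKT} Y. Brunebarbe, B. Klingler and B. Totaro, \emph{Symmetric differentials and the fundamental group}, Duke Math. J. \textbf{162} (2013), 2797--2813.

\bibitem[CMP]{CMP} J. Carlson, S. M\"uller-Stach and C. Peters, \emph{Period mappings and period domains}, 2nd ed., Cambridge University Press, 2017.

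\bibitem[DPS]{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. \textbf{3} (1994), 295--345.

\bibitem[DW]{DW} Y. Deng and B. Wang, \emph{Linear Chern-Hopf-Thurston conjecture}, arXiv:2405.12012.

\bibitem[Di]{Di} A. Dimca, \emph{Sheaves in topology}, Springer, 2004.

\bibitem[Du]{Du} Y.-H. Du, \emph{Griffiths positivity does not imply positivity of the top Chern form}, arXiv:2610.05931.

\bibitem[EG]{EG} H. Esnault and M. Groechenig, \emph{Cohomologically rigid local systems and integrality}, Selecta Math. \textbf{24} (2018), 4279--4292.

\bibitem[FK]{FK} J. Franecki and M. Kapranov, \emph{The Gauss map and a noncompact Riemann-Roch formula for constructible sheaves on semiabelian varieties}, Duke Math. J. \textbf{104} (2000), 171--180.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

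\bibitem[Kas]{Kas} M. Kashiwara, \emph{Index theorem for constructible sheaves}, Ast\'erisque \textbf{130} (1985), 193--209.

\bibitem[LMW]{LMW} Y. Liu, L. Maxim and B. Wang, \emph{Aspherical manifolds, Mellin transformation and a question of Bobadilla-Koll\'ar}, arXiv:2006.09295.

\bibitem[MQ]{MQ} V. Mathai and D. Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem[P]{P} C. Peters, \emph{Rigidity for variations of Hodge structure and Arakelov-type finiteness theorems}, Compositio Math. \textbf{75} (1990), 113--126.

\bibitem[S]{S} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992), 5--95.

\end{thebibliography}

\end{document}
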